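\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\bdd}{\partial}

\begin{document}

\title{A short proof that thinnest level spheres have no vertical cut-disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomova proved that for a link or a proper tangle in thin position, a thin sphere of least width that meets every decomposing sphere has no compressing disks and no vertical cut-disks. In this paper we give a short proof of her theorem. We first arrange that the link passes outward through the disk as it ascends. The result then follows from a single type of vertical isotopy and a parity argument.
\end{abstract}

\maketitle

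\section{Introduction}

Gabai \cite{Ga} introduced thin position in his work on Property R. Thompson \cite{Th} showed that a thin sphere for a knot in thin position can be compressed to an essential planar surface, and Wu \cite{Wu} showed that a thin sphere of least width is already essential. Tomova studied compressing disks for the other thin spheres in \cite{T1}, and in \cite{T2} she turned to cut-disks, which meet the link once. The main result of \cite{T2} is that, for a link or a proper tangle in thin position, a thin sphere of least width that meets every decomposing sphere is incompressible and has no vertical cut-disks. Blair and Tomova \cite{BT} used this work to show that width is not additive.

The difficulty with a cut-disk is that moving its two sides past each other may create critical points on the strand that joins them. In \cite{T2} this is handled by a piping isotopy, a five-case argument that separates the braid boxes of the two sides, and an induction over alternating spheres using four exchange inequalities.

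In this paper we prove the theorem, with the same hypotheses, without these steps. At the outset we move at most one maximum across the disk, so that the joining strand leaves the inside as it ascends. The inside can then be pushed down freely. Next we count that strand as belonging to the outside all the way down to the thin sphere. By parity the corrected count for the inside is never negative, and this is all that Wu's argument needs. We obtain the main theorem \cite[Corollary 9.5]{T2} as Corollary \ref{cor:main}, and a quantitative form of \cite[Corollary 9.4]{T2} as Theorem \ref{thm:thinner}. The inequalities between intermediate alternating spheres \cite[Theorem 9.2]{T2} are not needed and are not reproved.

Several ingredients are borrowed. The push-down, the level to which one pushes, and the use of the highest minimum come from \cite{Wu}. Lemma \ref{lem:separate} is a version of \cite[Lemma 2]{Wu} that allows tangles; compare \cite[Lemma 4.3]{T2}. Freeing a monotone arc from the neighboring strands is an idea of Schultens \cite{Sch}, and it also appears in \cite[Proposition 5.2]{T2} and \cite{BT}. A maximum is moved across the disk in Case 4 of \cite[Lemma 9.1]{T2}. What is new is the observation that one such move, together with the corrected count, replaces the rest of the analysis. The proofs below quote only general position, isotopy extension, the Schoenflies theorem and the Alexander trick.

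\section{Preliminaries}

Regard $S^2\times[-1,1]$ as a subset of $S^3$ and let $\pi$ be the height function. Throughout, $L$ is either a \emph{link} in $S^2\times(-1,1)$, in which case $M=S^3$, or a \emph{tangle}, that is, a compact $1$-manifold properly embedded in $M=S^2\times[-1,1]$. Isotopies are ambient isotopies of $M$. Everything is tame and in general position. In particular, the critical points of $\pi|_L$ are maxima and minima at distinct heights.

Put $w(t)=|L\cap\pi^{-1}(t)|$. For regular $t$ we call $P=\pi^{-1}(t)$ a \emph{level sphere} of width $w(P)=w(t)$. The \emph{width} $w(L)$ is the sum of the widths of level spheres, one chosen between each two consecutive critical heights. We say $L$ is in \emph{thin position} if no isotopy reduces $w(L)$. At a critical height, $w$ is the mean of its values just above and just below, so
\begin{equation}\label{eq:width}
w(L)=\sum_{t\ \mathrm{critical}} w(t)\;-\;\tfrac12\bigl(w(-1)+w(1)\bigr).
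\end{equation}
The last term is an isotopy invariant, and it vanishes for links. Lowering a maximum past a minimum reduces $w(L)$ by $4$, while exchanging the heights of two consecutive maxima does not change it.

A level sphere is \emph{thin} if the nearest critical point below it is a maximum and the nearest one above it is a minimum. A tangle is \emph{proper} if none of its components is parallel into $\bdd M$. Following \cite{T2}, we count both boundary spheres of a proper tangle as thin.

Let $D$ be a disk meeting a level sphere $P$ exactly in $\bdd D$. It is a \emph{compressing disk} if it misses $L$ and both components of $P-\bdd D$ meet $L$. It is a \emph{cut-disk} if it meets $L$ transversely in one point, the \emph{puncture}, and is not parallel into $P$ in the exterior of $L$. A cut-disk is \emph{vertical} if it is the union of a vertical annulus and a level disk; the puncture may lie in either. A \emph{decomposing sphere} is a sphere that meets $L$ in two points and bounds a ball, but bounds no ball meeting $L$ in a single unknotted arc. A prime link has none.

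\section{Isotoping $D$ to standard position}

From now on $L$ is a link or a proper tangle in thin position, $P$ is a thin sphere, and $D$ is a compressing disk or a vertical cut-disk for $P$. After reflecting and rescaling heights, $P=\pi^{-1}(0)$ and $D$ lies above $P$. For a tangle, $P$ may be the lower boundary sphere.

The disk $D$ divides the part of $M$ above $P$ in two. If $L$ is a tangle, exactly one piece is a ball, and we call it $B$. If $L$ is a link, both pieces are balls, and we let $B$ be the one that does not contain the highest minimum of $L$. This minimum lies above $P$ because $P$ is thin. We call $B$ the \emph{inside} and the other piece the \emph{outside}. Put $E=B\cap P$ and $E'=\overline{P-E}$. Let $\alpha=L\cap B$ and let $\beta$ be the part of $L$ in the outside. Fix a height $d<1$ above all critical points of $L$, and above $D$ if $D$ is a cut-disk.

\begin{defin}
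The disk $D$ is in \emph{standard position} if
\begin{enumerate}
\item $B=E\times[0,d]$ and $L$ misses $E\times[d,1]$, and
\item at the puncture, if there is one, $L$ passes from the inside to the outside as it ascends.
\end{enumerate}
We call $\bdd E\times[0,1]$ the \emph{wall}.
\end{defin}

A \emph{horizontal map} is the final map of an isotopy that preserves all heights and fixes everything on and below $P$. A \emph{column} on a disk $G\subset P$ is a set $\bigcup_{0\le t\le1}G_t\times\{t\}$, where $G_t$ is an isotopy of disks in $S^2$ with $G_0=G$. By isotopy extension, some horizontal map \emph{straightens} the column, that is, carries it to $G\times[0,1]$.

The next lemma says that the two sides of an unpunctured disk may be moved horizontally without regard to each other. Its proof uses neither that $P$ is thin nor that $\bdd D$ is essential.

\begin{lemma}\label{lem:separate}
Suppose $D\cap L=\emptyset$. Let $f$ straighten a column on $E'$ that misses $\alpha$, and let $g$ straighten a column on $E$ that misses $\beta$. Then an isotopy fixed on and below $P$ carries $\alpha$ to $f(\alpha)$, $\beta$ to $g(\beta)$, and $B$ to $C=E\times[0,d]$.
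\end{lemma}

\begin{proof}
Suppose two balls above $P$ meet $P$ in the same disk and both miss a compact set $X$. Each can be shrunk, by an isotopy supported near it, to the same thin lens on that disk. So an isotopy fixing $X$ and everything on and below $P$ carries one ball to the other. We use this twice.

First, $B$ and $g^{-1}(C)$ both miss $\beta$. So there is such an isotopy of $M$ whose final map $k$ fixes $\beta$ and has $k(B)=g^{-1}(C)$.

Second, let $H$ be the ball above $P$ in $S^3$. The closures of $H-B$ and $H-f^{-1}(C)$ are balls that meet $P$ in $E'$ and miss $\alpha$. So some homeomorphism $j$ of $H$ fixes $\alpha\cup P$ and has $j(B)=f^{-1}(C)$.

The map $gk$ is the final map of an isotopy of $M$, and it carries $\beta$ to $g(\beta)$ and $B$ to $C$. Both $gk$ and $fj$ restrict to homeomorphisms $B\to C$ that fix $E$ pointwise. By the Alexander trick, applied first to the disk $\overline{\bdd C-E}$ and then to $C$, these restrictions are isotopic rel $E$. This gives an isotopy of $C$ taking $gk(\alpha)$ to $fj(\alpha)=f(\alpha)$. Extend it to $M$ by tapering it off in a collar that misses $g(\beta)$.
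\end{proof}

\begin{prop}\label{prop:standard}
There is an isotopy of $L$ and $D$, fixed on $P$, after which $D$ is in standard position, $L$ has maxima and minima at exactly the same heights as before, and every minimum is on the same side of $D$ as before.
\end{prop}

\begin{proof}
Suppose $D$ is a compressing disk. By general position, $E'$ contains a small disk $U$ such that $U\times[0,1]$ misses $\alpha$. Shrinking $E'$ to $U$ just above $P$ gives a column on $E'$ that misses $\alpha$. In the same way we get a column on $E$ that misses $\beta$. Now apply Lemma \ref{lem:separate}.

Suppose $D$ is a vertical cut-disk, with its level disk at height $e$. Choose a small subdisk $U\times\{e\}$ of the level disk such that $U\times[e,1]$ misses $L$. Raise this subdisk to height $d$, drawing a vertical tube behind it, and tilt the rest of the level disk slightly. Below height $d$, the disk $D$ now meets each level in one circle, and a horizontal map makes it vertical again. If $L$ is a link, we may also pass the new level disk over the north pole, so that it lies over $E$. This achieves (1).

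If (2) fails, then $L$ enters $B$ as it ascends through the puncture $p$. Follow this strand up to its first maximum $x$. It exists and lies in $B$, since the strand cannot cross $D$ again. Let $\sigma$ be the monotone arc from $p$ to $x$. We will move $\sigma$ and $x$ to the outside.

Choose a regular height $c'$ slightly above $p$. The part of $\sigma$ below $c'$ is joined to the wall by a small triangle made of horizontal segments. Continue this triangle upward, as a narrow band of horizontal segments along $\sigma$, as far as $x$. The result is a disk $F$ with $F\cap L=\sigma$. Let $\lambda$ be the edge of the band opposite to $\sigma$. It is a monotone arc that starts on the wall at height $c'$.

Take a column on $E'\times\{c'\}$ that narrows, just above its base, to a thin tube. Let the tube run along $\lambda$, touching $F$ only in $\lambda$, and then continue to height $1$ avoiding $\alpha$. It is allowed to meet $\beta$. Above $c'$ the disk $D$ is unpunctured, so we may apply Lemma \ref{lem:separate} to the level $\pi^{-1}(c')$, with $f$ straightening this column and $g$ the identity. Condition (1) is preserved, and $f(\lambda)$ lies on the wall. Thus $f(F)$ is a triangle of horizontal arcs in $B$ that joins $f(\sigma)$ to the wall and otherwise misses $L$.

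Push $f(\sigma)$, together with a small neighborhood of $f(x)$ in $L$, horizontally across this triangle and out of $B$. Throughout the push $L$ meets $D$ once. At the end the puncture lies on the other branch of the maximum, and the maximum is outside. So $L$ now leaves $B$ as it ascends. No heights have changed, and $x$ is the only critical point to have changed sides.
\end{proof}

This isotopy preserves thin position, the thin spheres and their widths. We therefore assume from now on that $D$ is in standard position. If $L$ is a link, its highest minimum is still outside.

The following lemma is the only place where decomposing spheres play a role.

\begin{lemma}\label{lem:two}
If $D$ is a compressing disk, or if $P$ meets every decomposing sphere, then $|E\cap L|\ge2$.
\end{lemma}

\begin{proof}
The sphere $\bdd B=D\cup E$ meets $L$ in an even number of points. This settles the case of a compressing disk, and for a cut-disk it leaves only $|E\cap L|=1$ to exclude.

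In that case $\bdd B$ can be pushed off $P$, so it is not a decomposing sphere. Since $D$ is not parallel to $E$, the set $\alpha$ is not a single unknotted arc in $B$. Hence $L$ is a link and $\delta=\overline{L-B}$ is a single unknotted arc in the complementary ball. By (2) the top of $\delta$ is higher than the puncture, and its bottom is lower than $P$.

Replace $\delta$ by the unknotted arc $\delta'$ that rises from the puncture to the height of the top of $\delta$, descends just outside the wall to the height of the bottom of $\delta$, and rises to $E\cap L$. The new link is isotopic to $L$. By the intermediate value theorem, no level meets $\delta'$ more often than it meets $\delta$. Every critical height of the new link is a critical height of $L$, and the maximum directly below the thin sphere $P$ has disappeared. By \eqref{eq:width} the width has decreased, a contradiction.
\end{proof}

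\section{Pushing the inside down}

Let $I$ and $O$ be the sets of heights of the critical points of $L$ in the inside and in the outside respectively. For $0\le t\le1$ define
\[
a(t)=
\begin{cases}
|\alpha\cap\pi^{-1}(t)|-1 & \text{if $D$ has a puncture at height $\ge t$,}\\
|\alpha\cap\pi^{-1}(t)| & \text{otherwise,}
\end{cases}
\]
and put $b(t)=w(t)-a(t)$.

By (2), the correction cancels the loss of a strand at the puncture. So $a$ changes only at heights in $I$, and $b$ changes only at heights in $O$. Across each height in $I$ the function $a$ changes by $\pm2$, and $a(1)=0$. Thus $a(t)$ is even for $t\notin I$. It is also at least $-1$, so
\begin{equation}\label{eq:parity}
a(t)\ge0\qquad\text{for all } t\notin I.
\end{equation}

\begin{lemma}\label{lem:push}
Let $s\in[0,d)$ be a regular height. There is an isotopy that lowers all inside critical points above $s$ to just above $s$, preserving their order, and neither moves nor creates any other critical point. It reduces the width of $L$ by
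\begin{equation}\label{eq:gain}
\sum_{t\in I,\ t>s}\bigl(b(t)-b(s)\bigr)\;+\sum_{t\in O,\ t>s}a(t).
\end{equation}
\end{lemma}

\begin{proof}
Choose an increasing homeomorphism $h$ of $[0,1]$ that fixes $[0,s]$, satisfies $h(t)\le t$, and sends $d$ to just above $s$. On $E\times[0,1]$ replace each height $t$ by $h(t)$. Take a thin collar just outside the wall, with a coordinate $v$ that runs from $0$ on the wall to $1$ on the far side. On the collar replace $t$ by
\[
(1-v)\,h(t)+v\,t.
\]
Fix all other points. This homeomorphism is isotopic to the identity along the vertical fibers.

The collar meets $L$ in at most one short arc, at the puncture. By (2), $t$ and $v$ increase together along this arc. The new height is strictly increasing in $t$ and nondecreasing in $v$, so the arc remains monotone. Hence no critical point is created.

The term that a critical point contributes to \eqref{eq:width} is determined by its type and by the numbers of maxima and minima below it. An inside critical point at height $t>s$ has moved below all outside critical points above $s$. So its term changes from $a(t)+b(t)$ to $a(t)+b(s)$. An outside critical point at height $t>s$ now lies above all inside critical points. So its term changes from $a(t)+b(t)$ to $a(1)+b(t)=b(t)$. The other terms are unchanged.
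\end{proof}

\section{Thin spheres above the disk}

\begin{theorem}\label{thm:thinner}
Let $L$ be a link or a proper tangle in thin position, and let $D$ be a compressing disk or a cut-disk in standard position above a thin sphere $P$. Suppose $|E\cap L|\ge2$. Then there is a thin sphere above all critical points of $\alpha$, and the lowest such sphere $S$ satisfies
\[
w(S)\le w(P)-a(0)<w(P).
\]
\end{theorem}

\begin{proof}
Since $a(0)>0=a(1)$, the set $I$ is not empty. Let $u$ be its largest element. Above $u$ we have $a=0$, so by \eqref{eq:parity} the critical point at height $u$ is a maximum.

Choose $s$ to minimize $b$ among the regular heights in $[0,u)$. As $b$ is constant near each point of $I$, every term of the first sum in \eqref{eq:gain} is nonnegative. By \eqref{eq:parity}, so is every term of the second sum. Since $L$ is in thin position, all these terms vanish. In particular $b(u)=b(s)\le b(0)$. Therefore the level sphere $Q$ just above $u$ has
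\[
w(Q)=b(u)\le b(0)=w(P)-a(0).
\]

If $L$ has a minimum above $Q$, let $S$ be the level sphere just below the lowest one. If there is no such minimum and $L$ is a tangle, let $S$ be the upper boundary sphere. In either case $S$ is the lowest thin sphere above height $u$. Only maxima lie between $Q$ and $S$, so $w(S)\le w(Q)$.

It remains to rule out that $L$ is a link whose highest minimum lies below $Q$. That minimum is in the outside. Apply Lemma \ref{lem:push} with $s$ just below it. The isotopy lowers at least one maximum past this minimum, and otherwise only exchanges maxima with maxima. So it reduces the width, a contradiction.
\end{proof}

\begin{cor}[Tomova \cite{T2}]\label{cor:main}
Let $L$ be a link or a proper tangle in thin position, and let $P$ have least width among the thin spheres of $L$. Then $P$ is incompressible. If $P$ meets every decomposing sphere, in particular if $L$ is prime, then $P$ also has no vertical cut-disks.
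\end{cor}

\begin{proof}
Suppose $P$ has a disk of the excluded kind. Put it in standard position by Proposition \ref{prop:standard}. By Lemma \ref{lem:two} and Theorem \ref{thm:thinner}, some thin sphere has smaller width than $P$, a contradiction.
\end{proof}

\end{document}
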